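\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[fleqn]{amsmath}
\newcommand{\hu}{\hat{u}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf \Large Matrix KP: polarizations and scattering\\ on arbitrary soliton graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tropical limit of a matrix KP-II soliton is a planar graph whose edges carry polarizations.
Dimakis and M\"uller-Hoissen found that a Yang-Baxter map and a binary operation govern these
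polarizations for pure solitons, for trees, and for superpositions of two trees. We extend this to
line solitons with distinct real spectral parameters attached to an arbitrary point of any real
Grassmannian, which includes resonant webs with any number of cycles. We also prove the converse:
every distribution of polarizations that obeys the local rules comes from a soliton, and the set of
distributions is an open subset of a product of projective spaces, one for each phase. The asymptotic
polarizations determine all others and are characterized by a single refactorization equation. For the
ordinary square matrix KP equation, its solutions form a Lagrangian submanifold. We decide exactly when the
incoming polarizations determine the outgoing ones. In the vector case all polarizations are divided
differences of one function.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In \cite{DMH1,DMH2}, Dimakis and M\"uller-Hoissen studied line solitons $u=2\phi_x$ of the matrix KP-II
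equation KP$_K$, with potential form
\begin{equation}
 4 \phi_{xt} - \phi_{xxxx} - 3 \phi_{yy} - 6 (\phi_x K \phi_x)_x + 6 (\phi_x K \phi_y - \phi_y K \phi_x) = 0 \, .
 \label{pKP}
\end{equation}
Here $\phi$ is a real $m\times n$ matrix and $K\neq0$ is a fixed real $n\times m$ matrix. In the tropical limit
such a solution becomes a planar graph with a constant matrix, the polarization, on each edge. For pure solitons,
which have no resonances, the polarizations are related by a Yang-Baxter map \cite{DMH1}. For the solutions
generated by a binary Darboux transformation of size $N=1$, the graph is a tree or a superposition of two
trees, and a binary operation is needed in addition \cite{DMH2}. The method was carried over to other equations in
\cite{DMHC,DMH3}, and the polygon equations met in \cite{DMH2} have been pursued in, e.g., \cite{DK,MH,Kass}.

For the scalar equation, on the other hand, soliton graphs have been studied for arbitrary points of a real
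Grassmannian \cite{BC,KW1,KW2,GPW}. They are typically webs in which solitons split and merge repeatedly. To our
knowledge, the polarizations on such webs have not been determined. One cannot simply propagate them along the graph,
since a splitting requires new information and a merging imposes a constraint. In this work we solve the problem for all
$N$, assuming real and mutually distinct spectral parameters.

Section~\ref{sec:sol} describes the solutions and their tropical limit. In Section~\ref{sec:rules} we prove the main result,
Theorem~\ref{thm:main}: the local rules hold on every generic soliton graph, and there are no further constraints.
Section~\ref{sec:scatt} determines the relation between incoming and outgoing polarizations and treats the vector case.
Section~\ref{sec:concl} collects some final comments.

Several tools are borrowed. The Lax matrices are those of \cite{GV,SV}. Dzhamay \cite{Dzh} used eigenvectors as
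coordinates for products of such matrices and found a Lagrangian description of the exchange of two factors.
Lemma~\ref{lem:base} is a form of the stability of Cauchy-like matrices under elimination \cite{GKO}. The curves
that we call strands are the trips of \cite{Post,KW1}. Linear relations at two kinds of trivalent vertices also occur in
on-shell diagrams \cite{ABC} and vector-relation configurations \cite{AGPR}. The step from local to global in our
problem is supplied by Lemma~\ref{lem:strand}, which rests on the convexity of the KP dispersion relation and needs no
total positivity.

\section{Line solitons of KP$_K$ and their graphs}
\label{sec:sol}
Fix real numbers $p_1<\dots<p_L$ and an integer $0<k<L$. The letters $I,J$ denote $k$-element subsets of $\{1,\dots,L\}$,
and $I-i+a$ means $(I\setminus\{i\})\cup\{a\}$. We set
\[
  \vartheta(z)=xz+yz^2+tz^3 , \quad \vartheta_a=\vartheta(p_a) , \quad \vartheta_J=\sum_{a\in J}\vartheta_a , \quad
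  P=\mathrm{diag}(p_1,\dots,p_L) ,
\]
and $P_J=\mathrm{diag}(p_a)_{a\in J}$. For any other matrix with $L$ columns, a subscript $J$ selects the columns in $J$.
If it has $k$ rows, $\Delta_J$ is the corresponding minor.

\emph{Data based at $I$} consist of non-zero $m$-component columns $\theta_a$, $a\notin I$, and non-zero $n$-component rows
$\chi_i$, $i\in I$. Let $\Theta$ be the $m\times L$ matrix with columns $\theta_a$ for $a\notin I$ and zero columns otherwise.
Let $X$ be the $k\times n$ matrix with rows $\chi_i$, and $W$ the $k\times L$ matrix with entries
\[
   W_{ij}=\delta_{ij} \, , \qquad W_{ia}=\frac{\chi_i K\theta_a}{p_i-p_a} \qquad\quad i,j\in I, \quad a\notin I \, .
\]
Thus $W$ is the unique matrix with $W_I=1_k$ and
\begin{equation}
    P_I W-WP=XK\Theta \, .   \label{Syl}
\end{equation}

The binary Darboux transformation of \cite{DMH1}, with zero seed, states the following. If matrices $\theta,\chi,\Omega$ of sizes
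$m\times N$, $N\times n$, $N\times N$ satisfy $\theta_y=\theta_{xx}$, $\theta_t=\theta_{xxx}$, $\chi_y=-\chi_{xx}$,
$\chi_t=\chi_{xxx}$ and
\[
 \Omega_x=-\chi K\theta , \quad \Omega_y=\chi_xK\theta-\chi K\theta_x , \quad
 \Omega_t=-\chi K\theta_{xx}+\chi_xK\theta_x-\chi_{xx}K\theta ,
\]
then $\phi=-\theta\,\Omega^{-1}\chi$ solves (\ref{pKP}) wherever $\Omega$ is invertible. Let $C$ be a real $k\times L$ matrix of
rank $k$. By (\ref{Syl}), these conditions hold for $\theta=\Theta e^{\vartheta(P)}C^T$, $\chi=e^{-\vartheta(P_I)}X$ and
$\Omega=e^{-\vartheta(P_I)}We^{\vartheta(P)}C^T$. Hence we have the solutions
\begin{equation}
   \phi=-\Theta\, e^{\vartheta(P)}C^T\,\big(We^{\vartheta(P)}C^T\big)^{-1}X \, .   \label{phi}
\end{equation}

\begin{remark}
\label{rem:all}
The general zero seed solutions of \cite[Section~2]{DMH2} are built from exponentials of $N\times N$ matrices. If all eigenvalues
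of these matrices are real and distinct, the solution is of the form (\ref{phi}), for every $N$ and every integration constant $\Omega_0$.
Indeed, diagonalization gives
\[
  \theta=\Theta e^{\vartheta(P)}A \, , \quad \chi=Be^{-\vartheta(P_I)}X \, , \quad
  \Omega=\Omega_0+Be^{-\vartheta(P_I)}We^{\vartheta(P)}A \, ,
\]
with constant $A,B$, where the rows of $A$ indexed by $I$ vanish. Since $\Omega$ is invertible somewhere, $(\Omega_0,-B)$ has rank $N$.
Let the $k$ columns of $\binom{Z}{Y}$ be a basis of its kernel. Let $C^T$ be $AZ$ with the rows in $I$ replaced by $Y$, and put
$\Omega'=e^{-\vartheta(P_I)}We^{\vartheta(P)}C^T$. Then $\Omega Z=B\Omega'$. Where $\Omega$ is invertible, $\Omega'v=0$ implies
$Zv=0$, then $Yv=0$, and so $v=0$. Therefore $\Omega^{-1}B=Z\Omega'^{-1}$, which yields (\ref{phi}). \hfill$\square$
\end{remark}

With $\tau=\det(We^{\vartheta(P)}C^T)$ we have
\begin{equation}
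\begin{aligned}
  &\tau=\sum_J\tau_J \, , \qquad \tau_J=\Delta_J(W)\,\Delta_J(C)\,e^{\vartheta_J} \, , \\
  &\tau\,\phi=-\sum_J\Delta_J(C)\,e^{\vartheta_J}\,\Theta_J\,\mathrm{adj}(W_J)\,X \, .
\end{aligned}
  \label{CB}
\end{equation}
The first line is the Cauchy-Binet formula. For the second, replace $W$ in the first by $W+sXY\Theta$, with an arbitrary $n\times m$ matrix $Y$,
and differentiate at $s=0$. If $\Delta_J(W)\neq0$, the $J$-th term of $\tau\phi$ is $\tau_J\phi_J$, where
\[
    \phi_J=-\Theta_JW_J^{-1}X \, .
\]
Rescaling the individual vectors $\theta_a,\chi_i$ leaves each $\phi_J$ unchanged and amounts in (\ref{phi}) to rescaling the columns of $C$.
We call data related in this way \emph{equivalent}. The classes form the space
\begin{equation}
     (\R\mathbb{P}^{m-1})^{L-k}\times(\R\mathbb{P}^{n-1})^{k} \, .   \label{space}
\end{equation}
No $\Delta_J(W)$ vanishes identically. To see this, take all $\theta_a$ equal and all $\chi_i$ equal, with $\chi_iK\theta_a=1$.
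Then each $\Delta_J(W)$ is a Cauchy determinant, up to sign.

\subsection{The tropical limit}
\label{subsec:trop}
We replace $(x,y,t)$ by $(x,y,t)/\epsilon$ and let $\epsilon\downarrow0$, keeping the data fixed. The matrix $C$ may be constant, or it may
depend on $\epsilon$. We require that the sign ($+$, $-$ or $0$) of each $\Delta_J(C)$ be independent of $\epsilon$, and that
\[
    h(J)=\lim_{\epsilon\to0}\,\epsilon\log|\Delta_J(C)|
\]
exist and be finite whenever $\Delta_J(C)\neq0$. Such a $J$ is called a \emph{basis}. For other $J$ we set $h(J)=-\infty$. An index
that lies in every basis, or in none, plays no role in the graph defined below, and we assume that there is no such index. The Pl\"ucker
relations imply that $h$ is a valuated matroid \cite{DW}: for bases $I,J$ and $a\in I\setminus J$, there is $b\in J\setminus I$ with
\begin{equation}
    h(I)+h(J)\leq h(I-a+b)+h(J-b+a) \, .   \label{exch}
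\end{equation}

Fix $t$ and put $H_J=h(J)+\vartheta_J$. The \emph{tropical limit graph} $\Gamma$ is the corner locus of $\max_JH_J$ in the $xy$-plane.
If $I$ and $J$ attain the maximum at a point, so do the two sets on the right of (\ref{exch}). As the $p_a$ are distinct, it follows that
each region of the complement of $\Gamma$ has a unique maximal basis. We identify the region with this basis and call the latter \emph{visible}.

We call $\Gamma$ \emph{simple} if exactly two bases are maximal in the interior of each edge. By (\ref{exch}) they have the form $I$ and
$I-i+a$, and the edge is parallel to the line $x+(p_a+p_i)y=0$. A simple graph is \emph{generic} if the regions around each vertex are, in cyclic order,
of one of the following types.
\begin{itemize}
\item \emph{Merging vertex}: $S+a,\ S+b,\ S+c$, where $|S|=k-1$.
\item \emph{Splitting vertex}: $U-a,\ U-b,\ U-c$, where $|U|=k+1$.
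\item \emph{Crossing}: $I,\ \ I_1=I-i+a,\ \ I_{12}=I_1-j+b,\ \ I_2=I-j+b$, with $a,b,i,j$ distinct.
\end{itemize}
The first two names refer to increasing $y$.

\begin{lemma}
If the sums $p_a+p_b$, $a<b$, are distinct, then $\Gamma$ is simple. For any $p_1<\dots<p_L$, a shift of the phases
$\vartheta_a\mapsto\vartheta_a+c_a$ makes $\Gamma$ generic for all $c\in\R^L$ outside finitely many hyperplanes.
\end{lemma}
\begin{proof}
Let $I,J$ be maximal along an edge and $a\in I\setminus J$. With $b$ as in (\ref{exch}), $\vartheta_a-\vartheta_b$ is constant along the edge.
The direction of the edge thus determines $p_a+p_b$, and hence $\{a,b\}$. This proves the first claim.

The maximal bases at a point are the bases of a matroid. Let $d$ be the dimension of the convex hull of their indicator vectors. Then
$(\vartheta_a+c_a)_a$ lies in one of finitely many affine subspaces of $\R^L$ of codimension $d$, determined by $h$. As $x,y$ vary, this vector sweeps
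out a plane. For $c$ outside finitely many hyperplanes, the plane meets each of the subspaces transversally or not at all. Hence $d=1$ inside edges
and $d=2$ at vertices. Now $d$ is $L$ minus the number of connected components of the matroid \cite{FS}. For $d=1$ there are thus two bases. For $d=2$,
apart from singletons, there is one component with three elements, of rank one or two, or there are two components with two elements each.
These are the three types of vertices.
\end{proof}

From now on $\Gamma$ is assumed to be simple. We call data \emph{admissible} if $\Delta_J(W)\neq0$ for all visible $J$. Their classes form a dense
Zariski open subset of (\ref{space}). For admissible data, (\ref{CB}) shows that $\phi$ tends to $\phi_J$ inside the region $J$. Near an interior
point of the edge between $I$ and $J=I-i+a$, only two terms in each sum of (\ref{CB}) survive. They give the line soliton
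\begin{equation}
   u\simeq 2\,(p_a-p_i)^2\,\frac{\tau_I\,\tau_J}{(\tau_I+\tau_J)^2}\;\hu_{IJ} \, , \qquad
   \hu_{IJ}=\hu_{JI}=\frac{\phi_J-\phi_I}{p_a-p_i} \, .   \label{hu}
\end{equation}
The matrix $\hu_{IJ}$ is the polarization of the edge, normalized as in \cite{DMH1,DMH2}. The scaling contracts the short edges
caused by phase shifts to crossings. We return to these edges in Remark~\ref{rem:exact}.

\begin{example}
For pure solitons, the indices are grouped into $k$ pairs, and a basis contains one index of each pair. For the $N=1$ class of \cite{DMH2}, they are
divided into two groups, and a basis contains one index of the first group and all but one of the second. For a generic matrix $C$, every $J$ is a basis.
If $2\leq k\leq L-2$, this belongs to neither class. \hfill$\square$
\end{example}

The soliton in (\ref{hu}) is singular if $\tau_I\tau_J<0$. In the scalar case, regularity at all times forces total non-negativity \cite{KW2}, which
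strongly restricts the set of bases. In the matrix case all our graphs occur for regular solutions, provided that $K$ has sufficiently large rank.

\begin{proposition}
\label{prop:reg}
Let $\mathrm{rank}\,K\geq\min(k,L-k)$. For every $C$ as above, there is a non-empty open set of admissible data for which $\phi$ is smooth and bounded on $\R^3$,
for all $\epsilon$.
\end{proposition}
\begin{proof}
Choose a basis $I$ and put $W=C_I^{-1}C$ at some fixed value of $\epsilon$. The $k\times(L-k)$ matrix with entries $(p_i-p_a)W_{ia}$ has rank at most
$\mathrm{rank}\,K$, so it can be written as $(\chi_iK\theta_a)$. It has no zero row or column, since each index lies in some but not all bases. For these data, and all
nearby ones, the $\tau_J$ are non-zero and have the same sign for all bases $J$. Then $\phi$ is a convex combination of the $\phi_J$.
\end{proof}

\section{Local rules and the distribution of polarizations}
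\label{sec:rules}
Let $\cO$ be the set of $m\times n$ matrices $\hu$ of rank one with $\tr(K\hu)=1$. We write $\hu=\xi\eta$, with a column factor $\xi$, a row factor $\eta$ and
$\eta K\xi=1$. A \emph{distribution} assigns an element $\hu_e=\xi_e\eta_e$ of $\cO$ to each edge $e$ of $\Gamma$.

The \emph{local rules} are as follows. At a trivalent vertex, let $\hu_{ab}$ belong to the edge across which $a$ and $b$ are exchanged. We require that
\begin{equation}
   \hu_{ac}=\frac{p_a-p_b}{p_a-p_c}\,\hu_{ab}+\frac{p_b-p_c}{p_a-p_c}\,\hu_{bc} \, ,   \label{B}
\end{equation}
where the three matrices have a common row factor at a merging vertex, and a common column factor at a splitting vertex. Equation (\ref{B}) is the binary
operation of \cite{DMH2}. For matrices of rank one it forces a common factor, and the type of the vertex specifies on which side.

At a crossing, let $\hu_1,\hu_2$ belong to the edges $I|I_1$, $I_1|I_{12}$, and $\hu_1',\hu_2'$ to their continuations $I_2|I_{12}$, $I|I_2$. We require that
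\[
  \alpha=1-\frac{(p_a-p_i)(p_b-p_j)}{(p_a-p_b)(p_i-p_j)}\,\tr(K\hu_1K\hu_2)
\]
be non-zero and that
\begin{equation}
\begin{aligned}
 \hu_1'&=\alpha^{-1}\Big(1_m-\frac{p_b-p_j}{p_i-p_j}\,\hu_2K\Big)\,\hu_1\,\Big(1_n-\frac{p_j-p_b}{p_a-p_b}\,K\hu_2\Big) \, , \\
 \hu_2'&=\alpha^{-1}\Big(1_m-\frac{p_a-p_i}{p_a-p_b}\,\hu_1K\Big)\,\hu_2\,\Big(1_n-\frac{p_i-p_a}{p_i-p_j}\,K\hu_1\Big) \, .
\end{aligned}
\label{YB}
\end{equation}
This is the Yang-Baxter map of \cite{DMH1}.

To express the rules uniformly, equip the $m\times n$ matrices with the product $v\cdot w=vKw$ and adjoin a unit $1$. This algebra acts on columns and rows by
$v\cdot\xi=vK\xi$ and $\eta\cdot v=\eta Kv$. The elements of $\cO$ are idempotent. With the step from $I$ to $J=I-i+a$, across an edge carrying $\hu$, we associate
the \emph{Lax matrix}
\begin{equation}
    \Lambda_{JI}(z)=1-\frac{p_a-p_i}{z-p_i}\,\hu=(1-\hu)+\frac{z-p_a}{z-p_i}\,\hu \, .   \label{Lax}
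\end{equation}
Then $\Lambda_{IJ}=\Lambda_{JI}^{-1}$, and both are regular for $z\neq p_a,p_i$. Along a path, later steps are multiplied from the left. A distribution is
\emph{flat} if the product of the Lax matrices around each vertex equals $1$.

\begin{theorem}
\label{thm:main}
For a distribution on a generic tropical limit graph $\Gamma$, the following are equivalent.
\begin{enumerate}
\item[(i)] It is the tropical limit (\ref{hu}) of a solution (\ref{phi}) with admissible data.
\item[(ii)] It obeys the local rules at all vertices.
\item[(iii)] It is flat.
\end{enumerate}
Once a visible base is chosen, the data in (i) are unique up to equivalence, and all admissible data yield such a distribution. The solutions of the local
rules thus form a dense Zariski open subset of (\ref{space}), of dimension $(L-k)(m-1)+k(n-1)$. If $\Gamma$ is only simple, the same holds for flat distributions,
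with (ii) omitted.
\end{theorem}

In particular, the dimension does not depend on the number of vertices or cycles of $\Gamma$. The proof needs an algebraic and a geometric preparation.

\subsection{Change of base}
For data based at $I$, and $J$ with $\Delta_J(W)\neq0$, we define
\begin{align*}
  & G_{JI}(z)=1+\Theta_JW_J^{-1}(z-P_I)^{-1}X=1-z^{-1}\phi_J+O(z^{-2}) \, , \\
  & W'=W_J^{-1}W \, , \qquad X'=W_J^{-1}X \, , \qquad \Theta'=\Theta-\Theta_JW' \, .
\end{align*}
The symbol $\sim$ means equality up to a non-zero scalar factor.

\begin{lemma}
\label{lem:base}
(a) $\Theta',X',W'$ are the matrices of data based at $J$, and they produce the solution $\phi-\phi_J$. If also $\Delta_{J'}(W)\neq0$, then changing the base
from $I$ to $J$ and then to $J'$ is the same as changing it directly, and
\begin{equation}
    G_{J'J}\cdot G_{JI}=G_{J'I} \, .   \label{cocycle}
\end{equation}
In particular, the polarizations do not depend on the base.

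(b) Let $J=I-i+a$. Then $\Delta_J(W)\neq0$ if and only if $\chi_iK\theta_a\neq0$. In this case
\begin{equation}
    \hu_{IJ}=\frac{\theta_a\,\chi_i}{\chi_iK\theta_a}\in\cO \, , \qquad G_{JI}=\Lambda_{JI} \, ,   \label{edge}
\end{equation}
and, for $c\notin I\cup J$ and $j\in I\cap J$, the new data are
\begin{equation}
   \theta_i'\sim\theta_a \, , \quad \chi_a'\sim\chi_i \, , \quad
   \theta_c'=\Lambda_{JI}(p_c)\cdot\theta_c \, , \quad \chi_j'=\chi_j\cdot\Lambda_{IJ}(p_j) \, .   \label{pivot}
\end{equation}
\end{lemma}
\begin{proof}
The columns $J$ of (\ref{Syl}) give
\begin{equation}
    W_J^{-1}P_I=P_JW_J^{-1}+X'K\Theta_JW_J^{-1} \, .   \label{SylJ}
\end{equation}
Multiplying (\ref{Syl}) by $W_J^{-1}$, we therefore obtain $P_JW'-W'P=X'K\Theta'$. Clearly $W'_J=1_k$ and $\Theta'_J=0$. Inserting $\Theta=\Theta'+\Theta_JW'$ in
(\ref{phi}) shows that the new solution is $\phi-\phi_J$. Transitivity follows by substitution in the definitions. Furthermore, (\ref{SylJ}) and the definitions imply
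\[
  X'\cdot G_{JI}=(z-P_J)W_J^{-1}(z-P_I)^{-1}X , \quad
  \Theta'_{J'}(W'_{J'})^{-1}W_J^{-1}=\Theta_{J'}W_{J'}^{-1}-\Theta_JW_J^{-1} .
\]
Hence $(G_{J'J}-1)\cdot G_{JI}=G_{J'I}-G_{JI}$, which is (\ref{cocycle}). Its coefficient of $z^{-1}$ shows that all $\phi_{J'}$ are shifted by the same constant.

In case (b) we have $\Delta_J(W)=\pm W_{ia}$, and multiplication by $W_J^{-1}$ is one elimination step with pivot $W_{ia}$. Thus
$G_{JI}=1+\theta_a\chi_i/(W_{ia}(z-p_i))$, which gives (\ref{edge}), and
\[
  \theta_i'=-\frac{\theta_a}{W_{ia}} \, , \quad \chi_a'=\frac{\chi_i}{W_{ia}} \, , \quad
  \theta_c'=\theta_c-\frac{W_{ic}}{W_{ia}}\,\theta_a \, , \quad \chi_j'=\chi_j-\frac{W_{ja}}{W_{ia}}\,\chi_i \, .
\]
Inserting the entries of $W$ gives (\ref{pivot}). In particular, the new vectors are non-zero. This then also holds in (a), since any two sets with
non-vanishing minor of $W$ are connected by single exchanges through such sets.
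\end{proof}

\subsection{Strands}
The \emph{strand} of an index $a$ is the union of the closed edges across which $a$ is exchanged. It is the zero set of the continuous function
\[
     F_a=\max_{J\ni a}H_J-\max_{J\not\ni a}H_J \, .
\]

\begin{lemma}
\label{lem:strand}
Let $v_a=(2p_a,-1)$ and $\delta=\min_{b\neq a}(p_a-p_b)^2$. Then
\begin{equation}
     F_a(w+s\,v_a)\geq F_a(w)+s\,\delta \qquad\quad w\in\R^2, \quad s>0 \, .   \label{mono}
\end{equation}
Consequently, each strand is a single curve with two ends at infinity. Any two regions containing $a$, and any two regions not containing $a$, are connected by a
path that avoids this strand and all vertices.
\end{lemma}
\begin{proof}
Put $w'=w+sv_a$. Let $I$ maximize $H_I(w)$ among the bases containing $a$, and let $J$ maximize $H_J(w')$ among those not containing $a$. Choose $b$ as in (\ref{exch}).
From $w$ to $w'$, the difference $\vartheta_a-\vartheta_b$ increases by
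\[
    s\,\big(2p_a(p_a-p_b)-p_a^2+p_b^2\big)=s\,(p_a-p_b)^2 \, .
\]
Together with (\ref{exch}), this gives
\[
  F_a(w')-F_a(w)\geq H_{J-b+a}(w')-H_J(w')-H_I(w)+H_{I-a+b}(w)\geq s\,(p_a-p_b)^2 ,
\]
which proves (\ref{mono}). The map $(x,y)\mapsto(x+2p_ay,F_a(x,y))$ is therefore a continuous bijection of $\R^2$, hence a homeomorphism. It takes the strand to a line,
and the sets $F_a>0$ and $F_a<0$ to open half-planes. The latter remain connected after removal of finitely many points.
\end{proof}

The monotonicity used here is an instance of the gross substitutes property known from discrete convex analysis \cite{FY}. It applies because the points $(p_a,p_a^2)$ are
in convex position, so that there is a direction in which $\vartheta_a$ gains on all other phases at once.

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:base}, admissible data yield a distribution, and it is flat because of (\ref{cocycle}) and (\ref{edge}). So (i) implies (iii).

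\emph{Trivalent vertices.} Assume (i). The differences of the $\phi_J$ around the vertex add up to zero, which is (\ref{B}). With base $S+a$, formula (\ref{edge})
shows that both edges bounding this region at the vertex have the row factor $\chi_a$. With base $U-a$, both have the column factor $\theta_a$. As this applies to each of the
three regions, the local rule holds.

Conversely, assume the local rule. At a merging vertex we have $\hu_{bc}\cdot\hu_{ab}=\hu_{bc}$, hence
\[
  \Lambda_{S+c,S+b}\cdot\Lambda_{S+b,S+a}=1-\frac{(p_b-p_a)\,\hu_{ab}+(p_c-p_b)\,\hu_{bc}}{z-p_a}=\Lambda_{S+c,S+a} \, .
\]
At a splitting vertex we have $\hu_{bc}\cdot\hu_{ab}=\hu_{ab}$, hence
\[
  \Lambda_{U-c,U-b}\cdot\Lambda_{U-b,U-a}=1-\frac{(p_a-p_b)\,\hu_{ab}+(p_b-p_c)\,\hu_{bc}}{z-p_c}=\Lambda_{U-c,U-a} \, .
\]

\emph{Crossings.} Let $\hu_1=\xi_1\eta_1$ and $\hu_2=\xi_2\eta_2$ be given, and write $\Lambda_1=\Lambda_{I_1I}$, $\Lambda_2=\Lambda_{I_{12}I_1}$. By Lemma~\ref{lem:base}(b),
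data based at $I$ produce these two polarizations if and only if, after rescaling,
\[
   \theta_a=\xi_1 \, , \quad \chi_i=\eta_1 \, , \quad \theta_b=\Lambda_1(p_b)^{-1}\cdot\xi_2 \, , \quad \chi_j=\eta_2\cdot\Lambda_1(p_j) \, .
\]
After two changes of base, the data at $I_{12}$ contain, up to scale,
\[
   \theta_i''=\Lambda_2(p_i)\cdot\xi_1 \, , \qquad \chi_a''=\eta_1\cdot\Lambda_2(p_a)^{-1} \, .
\]
By (\ref{Lax}), $\Lambda_1(p_j)\cdot\Lambda_1(p_b)^{-1}=1+\gamma\,\hu_1$ and $\Lambda_2(p_a)^{-1}\cdot\Lambda_2(p_i)=1+\gamma\,\hu_2$, where
\[
   \gamma=\frac{(p_j-p_a)(p_b-p_i)}{(p_j-p_i)(p_b-p_a)}-1=-\frac{(p_a-p_i)(p_b-p_j)}{(p_a-p_b)(p_i-p_j)} \, .
\]
It follows that $\chi_jK\theta_b=\chi_a''K\theta_i''=\alpha$. So $\Delta_{I_2}(W)\neq0$ if and only if $\alpha\neq0$, and then the other two polarizations are
$\hu_1'=\theta_i''\chi_a''/\alpha$ and $\hu_2'=\theta_b\chi_j/\alpha$. This is (\ref{YB}). The rule at a crossing thus holds if and only if the four polarizations come from some data.
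In particular, it does not matter which of the four regions is called $I$, and the rule implies flatness at this vertex.

We have shown that (i) implies (ii), and that (ii) implies (iii).

\emph{From flatness to data.} Let $\Gamma$ be simple and the distribution flat. Since the plane is simply connected, the product $G_{JI}(z)$ of the Lax matrices along a path
from a region $I$ to a region $J$ does not depend on the path. If $I$ and $J$ lie on the same side of the strand of $a$, Lemma~\ref{lem:strand} lets us choose a path avoiding it.
Then $G_{JI}$ is regular and invertible at $z=p_a$.

Let $e=I|J$ and $e'=I'|J'$ be two edges of this strand, with $a\in J$ and $a\in J'$. Path independence gives
$G_{I'I}\cdot\Lambda_{IJ}=\Lambda_{I'J'}\cdot G_{J'J}$. Taking residues at $z=p_a$, we obtain
$G_{I'I}(p_a)\cdot\hu_e\sim\hu_{e'}\cdot G_{J'J}(p_a)$. Both sides have rank one, so
\[
    \xi_{e'}\sim G_{I'I}(p_a)\cdot\xi_e \, , \qquad \eta_{e'}\cdot G_{J'J}(p_a)\sim\eta_e \, .
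\]
For any region $R$, the non-zero vectors
\begin{equation}
   \theta_a^R=G_{RI}(p_a)\cdot\xi_e \quad (a\notin R) \, , \qquad \chi_a^R=\eta_e\cdot G_{JR}(p_a) \quad (a\in R)   \label{recon}
\end{equation}
are therefore independent of the choice of $e$ on the strand, up to scale. This defines a class of data based at $R$, for every region $R$.

Now let $e$ be any edge, between $I$ and $J=I-i+a$. It lies on the strands of $a$ and $i$. Using it in (\ref{recon}) for both, we find
\[
     \theta_a^I\sim\xi_e\sim\theta_i^J \, , \qquad \chi_i^I\sim\eta_e\sim\chi_a^J \, .
\]
Hence $\chi_i^IK\theta_a^I\neq0$, and (\ref{edge}) reproduces $\hu_e$. For the remaining indices, (\ref{recon}) gives
$\theta_c^J\sim\Lambda_{JI}(p_c)\cdot\theta_c^I$ and $\chi_j^J\sim\chi_j^I\cdot\Lambda_{IJ}(p_j)$. By (\ref{pivot}), the data at $J$ arise from those at $I$ by a change of base, up to equivalence.
By transitivity, the data at all regions arise in this way from those at one region. The latter are thus admissible and produce the given distribution. This proves (i).

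Finally, consider any admissible data producing the distribution. Applying (\ref{edge}) at $e$, and (\ref{pivot}) along a path that avoids the strand, shows that they
satisfy (\ref{recon}) up to scale. This proves uniqueness. \qed

\section{From the local rules to the scattering of polarizations}
\label{sec:scatt}
No edge of $\Gamma$ is horizontal. For large $y_0$, we call the edges meeting the line $y=-y_0$ \emph{incoming}, and those meeting $y=y_0$ \emph{outgoing}. With increasing $x$, both
lines lead from the region $I_-$ to the region $I_+$, where $I_-$ and $I_+$ are the bases with the smallest and the largest value of $\sum_{a\in J}p_a$. These are unique by (\ref{exch}).

By Lemma~\ref{lem:strand}, each strand meets the two lines exactly twice in total. By (\ref{mono}), $F_a$ is positive at the point $y_0v_a$ of the lower line and negative at the point
$-y_0v_a$ of the upper line. This leaves the following possibilities, as $x$ increases.
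\begin{center}
\begin{tabular}{l|l|l}
  index & lower line & upper line \\ \hline
  $a\in I_-\setminus I_+$ & leaves the basis & leaves the basis \\
  $a\in I_+\setminus I_-$ & enters & enters \\
  $a\notin I_-\cup I_+$ & enters, then leaves & stays outside \\
  $a\in I_-\cap I_+$ & stays inside & leaves, then enters
\end{tabular}
\end{center}
So there are $L-k$ incoming and $k$ outgoing edges, as in the scalar case \cite{BC}. We number both kinds from left to right, and take their Lax matrices in this direction. The
\emph{scattering relation} $\cS\subset\cO^{L-k}\times\cO^k$ is the set of solutions of
\begin{equation}
   \Lambda^{\mathrm{out}}_k(z)\cdot\ldots\cdot\Lambda^{\mathrm{out}}_1(z)=\Lambda^{\mathrm{in}}_{L-k}(z)\cdot\ldots\cdot\Lambda^{\mathrm{in}}_1(z) \, .   \label{refac}
\end{equation}
If $a\notin I_-\cup I_+$ enters at the incoming edge $e$ and leaves at $e'$, let $G_a(z)$ be the product of the $\Lambda^{\mathrm{in}}$ strictly between $e$ and $e'$. We will need the conditions
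\begin{equation}
     \eta_{e'}\cdot G_a(p_a)\sim\eta_e \qquad\quad a\notin I_-\cup I_+ \, .   \label{constraint}
\end{equation}
We also introduce the $2$-form $\omega=d(\eta K\,d\xi)$ on $\cO$. It is well defined, since $(\xi,\eta)\mapsto(s\xi,\eta/s)$ only adds $ds/s$ to $\eta K\,d\xi$. If $m=n$ and $K$ is
invertible, $\omega$ is symplectic, since $\cO$ is then the symplectic reduction of $T^\ast\R^m$ by this scaling. For an edge exchanging $i$ and $a$, we put $c_e=|p_a-p_i|$.

\begin{theorem}
\label{thm:scatt}
Let $\Gamma$ be simple.
\begin{enumerate}
\item[(a)] $\cS$ is a submanifold, parametrized bijectively by the classes of data based at $I_-$ with $\Delta_J(W)\neq0$ for all unbounded regions $J$. The points of a dense open subset
of $\cS$ extend to flat distributions on $\Gamma$, and the extension is unique.
\item[(b)] The projection of $\cS$ to the incoming polarizations has as its image a dense subset of the set defined by (\ref{constraint}). Each non-empty fibre is a dense open subset of
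$(\R\mathbb{P}^{n-1})^{|I_-\cap I_+|}$. In particular, the incoming polarizations determine the outgoing ones if and only if $n=1$ or $I_-\cap I_+=\emptyset$.
\item[(c)] The form $\sum_{\mathrm{out}}c_e\,\omega_e-\sum_{\mathrm{in}}c_e\,\omega_e$ vanishes on $\cS$. If $m=n$ and $K$ is invertible, $\cS$ is Lagrangian. If moreover $I_-$ and
$I_+$ are complementary, it is the graph of a birational symplectic map.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Consider the closed sequence of regions from $I_-$ to $I_+$ along the lower line and back along the upper line. Equation (\ref{refac}) says that products of Lax matrices along this cycle
are path independent. By the table, the regions containing $a$ form an arc of the cycle, and so do the others. These are the only properties used in the last part of the proof of
Theorem~\ref{thm:main}. That argument thus associates a unique class of data with each point of $\cS$. Conversely, data with the stated property yield a point of $\cS$ by (\ref{cocycle}).

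In (\ref{recon}) with $R=I_-$, choose for each strand its first edge along the cycle. This defines a smooth map from all of $\cO^L$ to (\ref{space}), which is a left inverse of the
parametrization. So the latter is an embedding. By Theorem~\ref{thm:main}, a point of $\cS$ extends to $\Gamma$ precisely if its data are admissible, and it then does so uniquely.

(b) Let incoming polarizations be given. Starting with data at $I_-$, we change the base step by step along the lower line. By (\ref{edge}), the column factor on an edge is the current
vector of the entering index, and the row factor is that of the leaving index. Up to the first edge of its strand, each vector is transported by the invertible maps in (\ref{pivot}).
Each $a\notin I_-$ enters exactly once, so the column factor on that edge fixes $\theta_a$ up to scale. In the same way, a row factor fixes $\chi_i$ for each $i\in I_-\setminus I_+$.

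The only factors not yet accounted for are the row factors $\eta_{e'}$ on edges where an index $a\notin I_-\cup I_+$ leaves. By (\ref{pivot}), this index acquires the row $\eta_e$ on
entering, and carries $\eta_e\cdot G_a(p_a)^{-1}$ when it reaches $e'$. Hence the given polarizations come from data if and only if (\ref{constraint}) holds, and then the $\chi_i$ with
$i\in I_-\cap I_+$ are arbitrary. To obtain a point of $\cS$, we only need in addition that the minors of $W$ for the regions on the upper line be non-zero. This is a dense Zariski open
condition on (\ref{space}). Since, by (a), inequivalent data give different points of $\cS$, the assertions follow.

(c) By continuity, we may assume that all minors of $W$ are non-zero. Then $\hu_{IJ}$ is defined for every pair $I$, $J=I-i+a$, visible or not. These pairs are the edges of the hypersimplex,
the convex hull of the indicator vectors of all $k$-element sets. With the oriented edge from $I$ to $J$ we associate the $2$-form $(p_a-p_i)\,\hu_{IJ}^\ast\,\omega$ on the space of data.
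It changes sign with the orientation.

Every two-dimensional face of the hypersimplex is a triangle of merging or splitting type, and our derivation of the trivalent rule applies to it. In the merging case, the three
polarizations are $\xi_{ab}\eta$, $\xi_{bc}\eta$, $\xi_{ac}\eta$, with locally smooth factors. The sum of the forms around the triangle is
\[
   d\Big(\eta K\,d\big[(p_b-p_a)\,\xi_{ab}+(p_c-p_b)\,\xi_{bc}+(p_a-p_c)\,\xi_{ac}\big]\Big) \, ,
\]
and this vanishes by (\ref{B}). The splitting case is the same, with a common column factor. As the $2$-skeleton of a convex polytope is simply connected, the sum vanishes along every closed
edge path, in particular along the cycle in (a). Since $p_a>p_i$ for each step with increasing $x$, this is the first assertion.

For $m=n$ we have $\dim\cS=L(m-1)=\frac12\dim\cO^L$, which gives the second. If $I_-$ and $I_+$ are complementary, each strand meets each of the two lines once. The argument in (b) then applies
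to both lines and shows that both projections of $\cS$ are injective and birational.
\end{proof}

Equation (\ref{refac}) only involves the ordered lists of incoming and outgoing index pairs. Any two generic graphs with the same lists therefore define, through the local rules, the same
relation between generic asymptotic polarizations. The Yang-Baxter equation, the tetragon equation and the mixed consistency condition of \cite{DMH1,DMH2} are identities of this kind.

\begin{example}
\label{ex:box}
Let $k=2$, $L=4$, and let $C$ be constant with all minors non-zero. The regions along the lower line are $12,23,34$, and those along the upper line are $12,14,34$. So (\ref{refac}) is the flatness
condition of a crossing, and the scattering is given by (\ref{YB}). For $t\neq0$, however, the graph has no crossing. It has four trivalent vertices around a bounded region, which is $13$ or $24$.
In the first case, if $\hu_1=\xi_1\eta_1$ and $\hu_2=\xi_2\eta_2$ are incoming, the edge $23|13$ carries
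\[
    w=\frac{\xi_1\,\eta_2}{\eta_2K\xi_1} \, .
\]
This takes one factor from each incoming soliton. It results from solving the rules at both ends of the edge together. The edges $12|13$ and $13|34$ then carry
\[
   v_1=\frac{(p_3-p_1)\,\hu_1-(p_2-p_1)\,w}{p_3-p_2} \, , \qquad v_2=\frac{(p_4-p_2)\,\hu_2+(p_2-p_1)\,w}{p_4-p_1} \, .
\]
If instead $\Delta_{14}(C)$ is the only vanishing minor and $p_2+p_3>p_1+p_4$, these two edges are outgoing. Then $(\hu_1,\hu_2)\mapsto(v_1,v_2)$ describes an inelastic collision. By
Theorem~\ref{thm:scatt}, this map is birational and symplectic for invertible $K$. \hfill$\square$
\end{example}

\begin{remark}
\label{rem:exact}
Theorem~\ref{thm:scatt} also has a consequence that involves no limit. Let $C$ be constant, let the sums $p_a+p_b$ be distinct, and let $\tau_J>0$ for all bases $J$. The unbounded edges of $\Gamma$ then
represent the asymptotic line solitons of the exact solution $\phi=\sum_J\tau_J\phi_J/\tau$. By part (a), their polarizations determine all differences $\phi_J-\phi_I$. Hence they determine the
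polarizations on the unscaled graph of $\max_J\tau_J$ used in \cite{DMH1,DMH2}, including its short edges, where the rank can exceed one. Together with the scalar terms $\tau_J$, they determine $u$
everywhere. \hfill$\square$
\end{remark}

\subsection{The vector case}
Let $n=1$. If $K\theta_a=0$, the $a$-th column of $W$ vanishes and the data are not admissible. So we may normalize data based at $I$ by $\chi_i=1$ and $K\theta_a=1$. All minors of $W$ are then
non-zero. We put $q(z)=\prod_{i\in I}(z-p_i)$, and $f_a=q(p_a)\,\theta_a$ for $a\notin I$, $f_a=0$ for $a\in I$. The divided differences of the function $p_a\mapsto f_a$ are
\[
    f[U]=\sum_{a\in U}\frac{f_a}{\prod_{b\in U-a}(p_a-p_b)} \, .
\]

\begin{proposition}
\label{prop:vector}
In the vector case, $\phi_J=f[J]$, and the edge between $J$ and $J'$ carries the polarization $f[J\cup J']$.
\end{proposition}
\begin{proof}
Let $g_a$, $a\in J$, be the components of $W_J^{-1}X$. The rows $i\in I\setminus J$ of $W_Jg=X$ say that $1-\sum_{a\in J\setminus I}g_a/(z-p_a)$ vanishes at these $p_i$. This rational
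function therefore equals $q(z)/\prod_{b\in J}(z-p_b)$. Comparing residues, we get $\phi_J=-\sum_{a\in J\setminus I}g_a\theta_a=f[J]$. Now (\ref{hu}) is the recursion for divided differences.
\end{proof}

\begin{remark}
In \cite[Section~4]{DMH2} it was observed that the vector KP R-matrix, with rearranged parameters, yields a solution
\[
  T_{abcd}=\frac{1}{p_a-p_c}\begin{pmatrix} p_a-p_d & p_a-p_b \\ p_d-p_c & p_b-p_c \end{pmatrix}
\]
of the pentagon equation
$T_{2345,\boldsymbol{23}}\,T_{1245,\boldsymbol{13}}\,T_{1234,\boldsymbol{12}}=T_{1235,\boldsymbol{12}}\,T_{1345,\boldsymbol{23}}$.
Proposition~\ref{prop:vector} interprets this in terms of solitons with $k=2$ and $L=5$. Their ten possible polarizations are
\[
   \beta_{cd}=f[\{1,\dots,5\}\setminus\{c,d\}]=\sum_{a=1}^5\frac{(p_a-p_c)(p_a-p_d)\,f_a}{\prod_{b\neq a}(p_a-p_b)} \, .
\]
These are the values at $(p_c,p_d)$ of a symmetric function that is affine in each argument. For any affine function $\ell$, the matrix $T_{abcd}$, acting from the right, maps $(\ell(p_c),\ell(p_a))$
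to $(\ell(p_d),\ell(p_b))$. Hence both sides of the pentagon equation map $(\beta_{34},\beta_{14},\beta_{12})$ to $(\beta_{45},\beta_{25},\beta_{23})$. Such a labelling by pairs is also used for the
direct sum polygon equations in \cite{DK}. \hfill$\square$
\end{remark}

\section{Concluding remarks}
\label{sec:concl}
The binary operation and the Yang-Baxter map of \cite{DMH1,DMH2} were extracted from two special families of solutions. We have shown that, with the side of the common factor specified at trivalent
vertices, they characterize the polarizations on every generic soliton graph. No further local map appears for larger $N$, and the cycles of a web contribute no additional conditions or parameters.
The reason is that each phase contributes exactly one strand, and each strand carries one point of a projective space.

Resonances do change the nature of the scattering. It is in general a relation, which is Lagrangian for invertible $K$, and the two extreme bases $I_\pm$ decide whether it is a map.

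Our results do not cover coinciding or non-real spectral parameters, Jordan blocks, or data for which the minor of $W$ vanishes in a visible region. For coinciding parameters, the residue argument
involves several strands at the same value of $z$ and would have to be modified. Also, the solution provided by Theorem~\ref{thm:main} for a prescribed distribution may be singular.
Proposition~\ref{prop:reg} guarantees an open set of regular ones on each graph when $K$ has sufficiently large rank.

\small
\begin{thebibliography}{99}
\bibitem{DMH1} A. Dimakis and F. M\"uller-Hoissen, Matrix KP: tropical limit and Yang-Baxter maps, arXiv:1708.05694.
\bibitem{DMH2} A. Dimakis and F. M\"uller-Hoissen, Matrix KP: tropical limit, Yang-Baxter and pentagon maps, arXiv:1709.09848.
\bibitem{DMHC} A. Dimakis, F. M\"uller-Hoissen and X.-M. Chen, Matrix Boussinesq solitons and their tropical limit, arXiv:1805.09711.
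\bibitem{DMH3} A. Dimakis and F. M\"uller-Hoissen, Tropical limit of matrix solitons and entwining Yang-Baxter maps, arXiv:2001.09688.
\bibitem{DK} A. Dimakis and I. Korepanov, Grassmannian-parameterized solutions to direct-sum polygon and simplex equations, arXiv:2009.02352.
\bibitem{MH} F. M\"uller-Hoissen, On the structure of set-theoretic polygon equations, SIGMA \textbf{20} (2024) 051.
\bibitem{Kass} P. Kassotakis, Multicomponent pentagon maps, arXiv:2604.07231.
\bibitem{BC} G. Biondini and S. Chakravarty, Soliton solutions of the Kadomtsev-Petviashvili II equation, J. Math. Phys. \textbf{47} (2006) 033514.
\bibitem{KW1} Y. Kodama and L. Williams, KP solitons and total positivity for the Grassmannian, Invent. Math. \textbf{198} (2014) 637--699.
\bibitem{KW2} Y. Kodama and L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, Adv. Math. \textbf{244} (2013) 979--1032.
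\bibitem{GPW} P. Galashin, A. Postnikov and L. Williams, Higher secondary polytopes and regular plabic graphs, arXiv:1909.05435.
\bibitem{GV} V.M. Goncharenko and A.P. Veselov, Yang-Baxter maps and matrix solitons, arXiv:math-ph/0303032.
\bibitem{SV} Yu.B. Suris and A.P. Veselov, Lax matrices for Yang-Baxter maps, J. Nonlinear Math. Phys. \textbf{10}, Suppl. 2 (2003) 223--230.
\bibitem{Dzh} A. Dzhamay, On the Lagrangian structure of the discrete isospectral and isomonodromic transformations, arXiv:0711.0570; Factorizations of rational matrix functions with application to discrete isomonodromic transformations and difference Painlev\'e equations, arXiv:0904.1971.
\bibitem{GKO} I. Gohberg, T. Kailath and V. Olshevsky, Fast Gaussian elimination with partial pivoting for matrices with displacement structure, Math. Comp. \textbf{64} (1995) 1557--1576.
\bibitem{Post} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.
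\bibitem{ABC} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov and J. Trnka, \emph{Grassmannian Geometry of Scattering Amplitudes}, Cambridge University Press, 2016.
\bibitem{AGPR} N. Affolter, M. Glick, P. Pylyavskyy and S. Ramassamy, Vector-relation configurations and plabic graphs, arXiv:1908.06959.
\bibitem{DW} A. Dress and W. Wenzel, Valuated matroids, Adv. Math. \textbf{93} (1992) 214--250.
\bibitem{FS} E.M. Feichtner and B. Sturmfels, Matroid polytopes, nested sets and Bergman fans, Port. Math. \textbf{62} (2005) 437--468.
\bibitem{FY} S. Fujishige and Z. Yang, A note on Kelso and Crawford's gross substitutes condition, Math. Oper. Res. \textbf{28} (2003) 463--469.
\end{thebibliography}

\end{document}
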